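# A short proof of the Freiheitssatz for one-relator relatively free groups and Lie algebras

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Let $F$ be the free group, or the free Lie algebra over an arbitrary field, on $y_1,\dots,y_n$. Let $H$ be the subgroup or subalgebra generated by $y_1,\dots,y_{n-1}$. Write $M=\gamma_1M\supseteq\gamma_2M\supseteq\cdots$ for lower central series.

Given a normal subgroup or ideal $N$ of $F$ and positive integers $m_1,\dots,m_s$, form the series
$$N=N_{11}\supseteq\dots\supseteq N_{1,m_1+1}=N_{21}\supseteq\dots\supseteq N_{s,m_s+1},\qquad N_{kl}=\gamma_lN_{k1}.$$
Fix $r\in\gamma_iN\setminus\gamma_{i+1}N$ with $i\le m_1$. Let $R$ be the normal subgroup or ideal of $F$ generated by $r$.

**Theorem A (groups).** *Let $N$ be a verbal subgroup with $F/N$ orderable. More generally, let $N$ be any normal subgroup such that $F/N$ has a left-invariant total order in which $HN/N$ is convex. Then*
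$$H\cap RN_{kl}=H\cap N_{kl}\quad\text{for all }k,l$$
*if and only if no conjugate of $r$ lies in $H\gamma_{i+1}N$.*

**Theorem B (Lie algebras).** *Let $N$ be any ideal. Then*
$$H\cap(R+N_{kl})=H\cap N_{kl}\quad\text{for all }k,l$$
*if and only if $r\notin H+\gamma_{i+1}N$.*

The "only if" parts are immediate. Suppose that $h\in H$ is congruent to $r$, or to a conjugate of $r$, modulo $\gamma_{i+1}N$. Then $h$ violates the equality at $N_{1,i+1}$. Section 5 shows that, for $n\ge3$, the equality then fails at every later term too.

### Previous results

The classical Freiheitssätze are due to Magnus [8] for groups and Shirshov [10] for Lie algebras. Romanovskii [9] proved the analogues for soluble and nilpotent groups. Kolmakov [3] treated polynilpotent groups, and Talapov [12] polynilpotent Lie algebras.

Krasnikov [5, Theorems 2 and 4] generalised the last two results. For $n\ge3$ he proved Theorem A for verbal $N$ with $F/N$ orderable, and Theorem B for fully invariant $N$. His later papers [6] treat several relators, free products and free sums. Those extensions are not considered here.

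In the one-relator case the papers [6] follow the scheme of [5], and I know of no other proof in this generality. That scheme uses:

- vanishing criteria for Fox derivatives;
- specially constructed transversals and free bases of $N$;
- adapted Mal'cev bases and a degree function on group rings;
- two separate inductions along lower central series.

### What is new

I replace this machinery by one lemma on prefixes of words in a free associative algebra (Lemma 1). It handles a whole lower central series at once. It applies to both the first and the later stages of the series, and to both groups and Lie algebras. Its hypothesis is checked by looking at a largest or smallest letter. No result of [5] or [6] is used.

The argument also gives the weaker hypotheses stated above. In particular, Theorem B needs no assumption on $N$.

Several ingredients are borrowed. The map $\lambda$ below is Shmel'kin's wreath product construction [11], followed for groups by the Magnus expansion. Extreme letters of translated relators go back to Magnus [8]. Studying relators through the enveloping algebra defined by their initial forms is Labute's idea [7]; compare Anick [1]. The isolators in Section 3, and the ideas behind the orderings in Sections 3 and 4, also occur in [5].

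### Standard facts

I use the following textbook results; see [2] for the first two and [4] for the ordering statements.

**(S1) Poincaré–Birkhoff–Witt.** The ordered monomials in an ordered basis of a Lie algebra $\mathfrak g$ over a field form a basis of $U(\mathfrak g)$. Consequently $U(\mathfrak g)$ is a domain. For a subalgebra $\mathfrak h$, it contains $U(\mathfrak h)$ and is a free $U(\mathfrak h)$-module, and $\mathfrak g\cap\mathfrak hU(\mathfrak g)=\mathfrak h$.

**(S2) Witt.** Over a field or over $\mathbb Z$, the letters of a free associative algebra freely generate a free Lie algebra, whose enveloping algebra is the given algebra. Its elements are called *Lie polynomials*.

**(S3)** The torsion elements of a nilpotent group form a subgroup. Torsion-free nilpotent groups are orderable. Left-orderable groups are closed under extensions, and their group algebras over a field are domains.

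## 2. The prefix lemma

Let $\mathbf k$ be a field and $X$ a set of letters. Let $T=\mathbf k\langle X\rangle=\bigoplus_dT_d$ be the free associative algebra, graded by word length. Put $A=\prod_dT_d$ and $A_{\ge l}=\prod_{d\ge l}T_d$. The lowest nonzero component of $f\in A\setminus\{0\}$ is its *initial form*, and the degree of that component is the *order* of $f$.

For a word $w$, let $\partial_w:T\to T$ be the linear map that deletes the prefix $w$ from words beginning with $w$ and kills all other words. Call $x\in X$ a *first letter* of $\rho\in T$ if $\partial_x\rho\ne0$.

**Lemma 1.** *Let $Y\subseteq X$. Let $I$ be the ideal of $A$ generated by a family $(f_t)$ whose initial forms $\rho_t$ are Lie polynomials of the same degree $d\ge1$. Assume:*

$(*)$ *For every finite nonempty set $S$ of indices, some letter outside $Y$ is a first letter of $\rho_t$ for exactly one $t\in S$.*

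*If $g\in I+A_{\ge l}$ involves only letters of $Y$, then $g\in A_{\ge l}$.*

*Proof.* Let $J$ be the ideal of $T$ generated by the $\rho_t$. Then $T/J$ is the enveloping algebra of the Lie algebra with generators $X$ and relators $\rho_t$. Hence $T/J$ is a domain. Choose a graded subspace $C$ with $T=C\oplus J$.

*Step 1: move the right-hand factors into $C$.* The ideal $J$ is spanned by the products $w\rho_tc$, with $w$ a word and $c\in C$ homogeneous. Indeed, consider $w\rho_tb$ with $b$ homogeneous. Write $b$ as an element of $C$ plus a sum of terms $w'\rho_{t'}b'$ with $\deg b'<\deg b$, and induct on $\deg b$.

Let $E$ be the span of the corresponding products $wf_tc$. Each differs from $w\rho_tc$ only in higher degrees. Removing components one degree at a time therefore gives $A=C+E+A_{\ge l}$. Since $E+A_{\ge l}$ is a left ideal containing $f_tC$, it follows that it contains $f_tA$. Thus $I\subseteq E+A_{\ge l}$.

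*Step 2: delete a shortest prefix.* By Step 1,
$$g\equiv\sum wf_tc_{w,t}\pmod{A_{\ge l}},$$
where the sum is finite, the pairs $(w,t)$ are distinct, and $0\ne c_{w,t}\in C$. It suffices to show that no summand has order less than $l$.

Suppose otherwise, and let $m<l$ be the least order of a summand. The component of $g$ of degree $m$ is
$$g_m=\sum w\rho_tc'_{w,t}.$$
This sum runs over the summands of order $m$, and $c'_{w,t}\in C\setminus\{0\}$ is the initial form of $c_{w,t}$.

Choose a shortest word $u$ among the $w$ in this sum. Apply $(*)$ to the set of $t$ for which $(u,t)$ occurs, obtaining a letter $x\notin Y$ and an index $t_0$. Now apply $\partial_{ux}$ to both sides.

- The left side gives $0$, since $g$ does not involve $x$.
- A term with $|w|>|u|$ gives $(\partial_{ux}w)\rho_tc'_{w,t}\in J$.
- A term with $|w|=|u|$ gives $0$ unless $(w,t)=(u,t_0)$.

Hence $(\partial_x\rho_{t_0})\,c'_{u,t_0}\in J$. The first factor is nonzero of degree $d-1$, so it is not in $J$. The second is a nonzero element of $C$, so it is not in $J$ either. This is impossible, because $T/J$ is a domain. ∎

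## 3. Groups

### The expansion

Let $M$ be any normal subgroup of $F$. Put
$$K=H\cap M,\qquad Q=F/M,\qquad P=HM/M,$$
and write $\bar v$ for the image of $v$ in $Q$.

The Cayley graph $\Gamma$ of $Q$ has an edge $x_{q,j}$ from $q$ to $q\bar y_j$ for each $q\in Q$ and $1\le j\le n$. Let $X$ be its set of edges. The subset
$$Y=\{x_{p,j}:p\in P,\ j<n\}$$
is the edge set of the Cayley graph $\Gamma_H$ of $P\cong H/K$. Take $\mathbf k=\mathbb Q$. The group $Q$ acts freely on $X$ by left translation, and hence acts on $A$.

Define a homomorphism
$$F\to(1+A_{\ge1})\rtimes Q,\qquad y_j\mapsto(1+x_{1,j},\bar y_j),$$
and write it as $v\mapsto(1+\lambda(v),\bar v)$. Thus $1+\lambda(v)$ is the product of the factors $(1+x)^{\pm1}$ along the path that starts at $1$ and spells $v$.

The map $1+\lambda$ is multiplicative on $M$. For $h\in H$, the series $\lambda(h)$ involves only letters of $Y$. For $u\in F$ and $v\in M$,
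$$\lambda(uvu^{-1})=(1+\lambda(u))\,\bigl(\bar u\cdot\lambda(v)\bigr)\,(1+\lambda(u))^{-1}.\tag{1}$$

The linear part $\lambda_1(v)$ of $\lambda(v)$ is the same path viewed as a 1-chain. Let $Z\subseteq T_1$ be the group of integral 1-cycles of $\Gamma$, and put $Z_H=Z\cap\mathbf kY$, where $\mathbf kY$ is the span of $Y$. Since $M=\pi_1\Gamma$ and $K=\pi_1\Gamma_H$, the map $\lambda_1$ induces isomorphisms
$$M/\gamma_2M\cong Z,\qquad K/\gamma_2K\cong Z_H.\tag{2}$$

**Lemma 2.**

(a) *An element $v\in M$ lies in $\gamma_lM$ if and only if $\lambda(v)\in A_{\ge l}$. The same holds with $K$ in place of $M$.*

(b) *If $v\in\gamma_dM\setminus\gamma_{d+1}M$, the initial form $\rho$ of $\lambda(v)$ is a Lie polynomial of degree $d$. If all its first letters lie in $Y$, then $v\in K\gamma_{d+1}M$.*

*Proof.* For $a\in A_{\ge d}$ and $b\in A_{\ge e}$ with $d,e\ge1$, the group commutator of $1+a$ and $1+b$ is $1+ab-ba$ modulo $A_{\ge d+e+1}$. So $\lambda(\gamma_dM)\subseteq A_{\ge d}$, and taking components of degree $d$ defines a homomorphism of Lie rings
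$$\operatorname{gr}M=\bigoplus_d\gamma_dM/\gamma_{d+1}M\longrightarrow T.$$

The Lie ring $\operatorname{gr}M$ is generated in degree one. By (2), it is a quotient of the free Lie ring $L(Z)$ on a basis of $Z$. That basis is linearly independent in $T_1$, so the composite $L(Z)\to\operatorname{gr}M\to T$ is injective by (S2). Thus $\operatorname{gr}M$ is identified with $L(Z)\subseteq T$. Likewise $\operatorname{gr}K$ is identified with $L(Z_H)$. This proves (a) and the first assertion of (b).

Now suppose that all first letters of $\rho$ lie in $Y$, that is, $\rho\in YT$. The last assertion of (S1), for the free Lie algebras on $Y\subseteq X$, shows that $\rho$ involves only letters of $Y$.

The quotient $Z/Z_H$ embeds in the free abelian group on $X\setminus Y$. So it is free, and $Z=Z_H\oplus Z'$ with $\mathbf kZ'\cap\mathbf kY=0$. Choose a linear endomorphism of $T_1$ that fixes $Y$ and kills $Z'$, and extend it to an algebra endomorphism of $T$. This endomorphism fixes $\rho$ and maps $L(Z)$ into $L(Z_H)$. Hence $\rho\in L(Z_H)=\operatorname{gr}K$, which gives $v\in K\gamma_{d+1}M$. ∎

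The embedding $\operatorname{gr}M\subseteq T$ also recovers the classical fact that $M/\gamma_lM$ is torsion-free.

### One lower central series

**Proposition 3.** *Let $Q=F/M$ be left-ordered, and let $r\in\gamma_dM\setminus\gamma_{d+1}M$. Assume one of the following:*

(i) *$P$ is convex in $Q$, and no conjugate of $r$ lies in $H\gamma_{d+1}M$;*

(ii) *$d=1$, and $r$ is not in the normal closure of $K\gamma_2M$ in $F$.*

*Then $H\cap R\gamma_lM=\gamma_lK$ for every $l$.*

*Proof.* Let $\rho$ be the initial form of $\lambda(r)$, and let $\Sigma$ be its finite nonempty set of first letters. For $q\in Q$ put $f_q=q\cdot\lambda(r)$. The initial form of $f_q$ is $q\cdot\rho$, whose set of first letters is $q\Sigma$. We verify $(*)$.

Order $X$ as follows. Place all letters $x_{q,n}$ above all the others. Within each of these two blocks, compare letters $x_{q,j}$ first by $q$ and then by $j$. The action of $Q$ preserves this order.

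Let $S\subseteq Q$ be finite and nonempty. If the largest letter of $S\Sigma$ lies in $q\Sigma$ with $q\in S$, then it equals $q\cdot\max\Sigma$. This determines $q$, since the action is free. The same applies to the smallest letter. So it suffices to show that one of these two letters lies outside $Y$.

In case (i), $Y$ is convex in $X$. If both letters lay in $Y$, we would have $q\Sigma\subseteq Y$ for $q\in S$. By (1), $q\cdot\rho$ is the initial form of $\lambda(uru^{-1})$, where $\bar u=q$. Lemma 2(b) would give $uru^{-1}\in H\gamma_{d+1}M$, contrary to (i).

In case (ii), $\rho$ is a 1-cycle with support $\Sigma$. Deleting all edges $x_{q,n}$ from $\Gamma$ leaves a disjoint union of translates of $\Gamma_H$. If $\Sigma$ contained no edge $x_{q,n}$, then $\rho$ would be a sum of translates of elements of $Z_H$. By (1) and (2), this contradicts (ii). So the largest letter of $S\Sigma$ has the form $x_{q,n}$, and it lies outside $Y$.

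Thus Lemma 1 applies to the ideal $I$ generated by the $f_q$. The elements $v\in M$ with $\lambda(v)\in I+A_{\ge l}$ form a subgroup. It contains $\gamma_lM$, and by (1) it contains every conjugate of $r$. So for $v\in H\cap R\gamma_lM$, Lemma 1 gives $\lambda(v)\in A_{\ge l}$. Lemma 2(a) then gives $v\in\gamma_lK$. The reverse inclusion is clear. ∎

### Proof of Theorem A

We first check that the verbal case satisfies the convexity hypothesis. Let $N$ be verbal, and let $F/N$ have a two-sided invariant order. The substitution $y_n\mapsto1$ preserves $N$, so it induces a retraction of $F/N$ onto $P=HN/N$. Thus $F/N=D\rtimes P$, where $D$ is the kernel. Order the products $ap$, with $a\in D$ and $p\in P$, first by $a$ and then by $p$. Left multiplication by $a_0p_0$ acts by
$$(a,p)\mapsto(a_0p_0ap_0^{-1},\,p_0p).$$
This preserves the new order, and $P$ is convex in it.

Now assume that no conjugate of $r$ lies in $H\gamma_{i+1}N$. Put $M_1=N$. Let $M_{k+1}$ consist of the elements of $M_k$ that have a positive power in $R\gamma_{m_k+1}M_k$. By (S3), each $M_k$ is a normal subgroup of $F$ with $F/M_k$ left-orderable. Also $RN_{k1}\subseteq M_k$.

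We prove by induction that $H\cap M_k\subseteq N_{k1}$. This is clear for $k=1$. If it holds for $k$, then Proposition 3 applies to $M_k$:

- For $k=1$, condition (i) holds with $d=i$.
- For $k\ge2$, we have $M_k\subseteq M_2\subseteq\gamma_iN$, because $N/\gamma_iN$ is torsion-free. So $\gamma_2M_k\subseteq\gamma_{i+1}N$. Also $H\cap M_k\subseteq N_{21}\subseteq\gamma_{i+1}N$. Since $r\notin\gamma_{i+1}N$, condition (ii) holds.

Therefore, for $1\le l\le m_k+1$,
$$H\cap RN_{kl}\ \subseteq\ H\cap R\gamma_lM_k\ =\ \gamma_l(H\cap M_k)\ \subseteq\ N_{kl}.\tag{3}$$

Take $l=m_k+1$. Every element of $H\cap M_{k+1}$ lies in $N_{k1}$ and, by (3), has a positive power in $N_{k+1,1}$. Since $N_{k1}/N_{k+1,1}$ is torsion-free, it lies in $N_{k+1,1}$. This completes the induction, and (3) proves the theorem. ∎

## 4. Lie algebras

### The expansion

Let $F$ be the free Lie algebra over $\mathbf k$, and let $M$ be any ideal. Put $K=H\cap M$, $Q=F/M$ and $P=(H+M)/M$.

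Choose an ordered basis of $Q$ containing a basis of $P$. Let $\mathcal B$ be the basis of $U(Q)$ consisting of ordered monomials. Let $T_1$ be the free left $U(Q)$-module on $e_1,\dots,e_n$. Take as letters its $\mathbf k$-basis
$$X=\{be_j:b\in\mathcal B,\ 1\le j\le n\},\qquad\text{with}\qquad Y=\{be_j:b\in\mathcal B\cap U(P),\ j<n\}.$$

The action of $Q$ on $T_1$ extends to an action by derivations on $T$ and $A$. It preserves degrees and the Lie algebra $L$ of Lie polynomials. Write the homomorphism
$$F\to L\rtimes Q,\qquad y_j\mapsto(e_j,\bar y_j)$$
as $v\mapsto(\lambda(v),\bar v)$. Then
$$\lambda([u,v])=[\lambda(u),\lambda(v)]+\bar u\cdot\lambda(v)-\bar v\cdot\lambda(u).\tag{4}$$
So $\lambda$ is a Lie homomorphism on $M$, and $\lambda(H)$ involves only letters of $Y$.

Let $Z$ be the kernel of the module map $T_1\to U(Q)$, $e_j\mapsto\bar y_j$, and put $Z_H=Z\cap\mathbf kY$. The linear part $\lambda_1$ again induces the isomorphisms (2). This is the standard description of the relation module; we recall the proof.

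Let $\mathfrak f$ and $\mathfrak a$ be the augmentation ideals of $U(F)$ and $U(M)$. The kernel of $U(F)\to U(Q)$ is $\mathfrak m=\mathfrak aU(F)$. Since $\mathfrak f$ is a free left $U(F)$-module on the $y_j$, we may identify $T_1$ with $\mathfrak f/\mathfrak m\mathfrak f$. By (4), $\lambda_1(v)$ is then the class of $v$. By (S1), $\mathfrak m\cong\mathfrak a\otimes_{U(M)}U(F)$, so
$$Z=\mathfrak m/\mathfrak m\mathfrak f\cong\mathfrak a/\mathfrak a^2\cong M/\gamma_2M.$$
The same argument for $K\subseteq H$, together with $U(P)\subseteq U(Q)$, gives $Z_H\cong K/\gamma_2K$.

Lemma 2 now holds with $K+\gamma_{d+1}M$ in place of $K\gamma_{d+1}M$. The proof is the same, with vector spaces and Lie algebras over $\mathbf k$ replacing free abelian groups and Lie rings. Its opening commutator calculation is unnecessary, because $\lambda|_M$ is already a Lie homomorphism.

### One lower central series

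**Proposition 4.** *If $r\in\gamma_dM$ and $r\notin H+\gamma_{d+1}M$, then $H\cap(R+\gamma_lM)=\gamma_lK$ for every $l$.*

*Proof.* Order $\mathcal B$ first by the number of factors outside $P$, then by length, and then lexicographically by exponent vectors. Let $b*c$ be the ordered monomial formed from the factors of $b$ and $c$ together. The operation $*$ is strictly increasing in each argument, and $1$ is the least monomial. Moreover,
$$bc=b*c+\text{a linear combination of smaller monomials}.\tag{5}$$
Indeed, replacing two adjacent factors by their bracket lowers the length and does not raise the number of factors outside $P$.

Order $X$ as before. The letters $be_n$ lie above all others, and within each block we compare letters $be_j$ first by $b$ and then by $j$. Now $Y$ is an initial segment of $X$. Put $b*(ce_j)=(b*c)e_j$. This operation is also strictly increasing in each argument.

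Let $\rho$ be the initial form of $\lambda(r)$, and let $x_0$ be its largest first letter. By Lemma 2(b), $x_0\notin Y$. Write $\rho=\sum_{x\le x_0}x\,\partial_x\rho$. For $b\in\mathcal B$, the Leibniz rule gives
$$b\cdot\rho=\sum_{x\le x_0}\ \sum(b'\cdot x)(b''\cdot\partial_x\rho).$$
The inner sum runs over the ways to distribute the factors of $b$, in order, between $b'$ and $b''$.

By (5), every letter in $b'\cdot x$ is at most $b*x_0$. That letter occurs only when $b'=b$ and $x=x_0$, and then it has coefficient $1$. Hence
$$\partial_{b*x_0}(b\cdot\rho)=\partial_{x_0}\rho\ne0.$$
So $f_b=b\cdot\lambda(r)$ has initial form $b\cdot\rho$, a Lie polynomial of degree $d$ whose largest first letter is $b*x_0$.

Given a finite nonempty $S\subseteq\mathcal B$, take $b=\max S$. The letter $b*x_0\ge x_0$ lies outside $Y$. It is a first letter of $b\cdot\rho$, and of no $c\cdot\rho$ with $c<b$. Thus $(*)$ holds.

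The ideal $I$ generated by the $f_b$ is $Q$-invariant, since the $f_b$ span $U(Q)\cdot\lambda(r)$. By (4), the set $\{v\in M:\lambda(v)\in I\}$ is an ideal of $F$, so it contains $R$. Thus $\lambda(v)\in I+A_{\ge l}$ for every $v\in H\cap(R+\gamma_lM)$. Lemmas 1 and 2(a) give $v\in\gamma_lK$. The reverse inclusion is clear. ∎

### Proof of Theorem B

Assume $r\notin H+\gamma_{i+1}N$, and put $M_k=R+N_{k1}$. Proposition 4 applies to $M_1=N$ with $d=i$. For $k\ge2$ we have $M_k\subseteq\gamma_iN$, so $\gamma_2M_k\subseteq\gamma_{i+1}N$, and the proposition applies to $M_k$ with $d=1$.

Suppose that $H\cap M_k\subseteq N_{k1}$, as is true for $k=1$. Then
$$H\cap(R+N_{kl})\subseteq H\cap(R+\gamma_lM_k)=\gamma_l(H\cap M_k)\subseteq N_{kl}.$$
The case $l=m_k+1$ gives $H\cap M_{k+1}\subseteq N_{k+1,1}$. Induction on $k$ finishes the proof. ∎

## 5. The strong form of the converse

Krasnikov also shows that a failure of the equality persists down the series [5, Propositions 1 and 4]. This is the only place where $n\ge3$ is needed.

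**Proposition 5.** *In the setting of Theorem A or B, let $n\ge3$ and suppose that the condition on $r$ fails. Then the equality fails at $N_{1,i+1}$ and at every later term.*

*Proof.* We use group notation for both cases, with $[v,b]=vbv^{-1}b^{-1}$ for groups. Section 1 gave an element of $H\cap N$ that violates the equality at $N_{1,i+1}$. In particular, $H\cap N$ is nontrivial.

By the Nielsen–Schreier and Shirshov–Witt theorems, subgroups and subalgebras of $H$ are free. Since $H$ has rank at least two, it has no nontrivial cyclic normal subgroup, respectively no one-dimensional ideal. So its nontrivial normal subgroups and ideals are free of rank at least two. By induction this applies to every $H\cap N_{k1}$, because $H\cap N_{k+1,1}\supseteq\gamma_{m_k+1}(H\cap N_{k1})$.

Now suppose that $v\in(H\cap RN_{kl})\setminus N_{kl}$ with $l\le m_k$. Use the expansion for $M=N_{k1}$; by (2), $Z_H$ has rank at least two. For every $b\in K$ we have $[v,b]\in H\cap RN_{k,l+1}$. It remains to choose $b$ with $[v,b]\notin\gamma_{l+1}M$.

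If $v\notin M$, take $b\in K$ with $z=\lambda_1(b)\ne0$. Then $\lambda_1([v,b])$ equals $(\bar v-1)\cdot z$ for groups and $\bar v\cdot z$ for Lie algebras. This is nonzero, since $T_1$ is a free module over $\mathbb Q[Q]$ or $U(Q)$, which is a domain by (S3) or (S1). So $[v,b]\notin\gamma_2M$.

If $v\in M$, the initial form $\sigma$ of $\lambda(v)$ has degree $d$ with $1\le d<l$. Should a nonzero $z\in T_1$ commute with $\sigma$, then $\sigma\in zT$: make $z$ a letter by a linear change of variables, and compare first letters in $\sigma z=z\sigma$. This cannot happen for two linearly independent elements $z$. So some $z=\lambda_1(b)\in Z_H$ satisfies $\sigma z-z\sigma\ne0$. Hence $[v,b]\notin\gamma_{d+2}M$, and $\gamma_{d+2}M\supseteq\gamma_{l+1}M$.

In both cases the failure passes to the next term of the series. ∎
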